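\documentclass[pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,bbm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\I}{\mathbbm{1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\begin{document}
\title{Device-independent certification of incompatible measurements\\ without auxiliary settings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orthonormal bases with no common invariant subspace, called genuinely incompatible, can be certified through quantum steering if the other party's device is trusted. We remove this trust without adding anything on the certified side. Consider a set of projective measurements on $\C^d$ that contains at least one basis. We prove that it can be self-tested together with the maximally entangled state, up to complex conjugation and with no further settings on the certified device, if and only if it is genuinely incompatible. For any set of mutually unbiased bases a single Bell inequality suffices. For arbitrary projective measurements one auxiliary setting is enough, and in general it cannot be avoided. All our self-tests are robust.
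\end{abstract}
\maketitle

\textit{Introduction.---}Self-testing identifies a quantum state and the measurements made on it from Bell correlations alone \cite{MY,SB}. In the device-independent (DI) setting nothing is assumed about either device. Sarkar, Saha and Augusiak \cite{SSA} studied the easier setting in which Alice's device is trusted. They showed that steering then certifies the maximally entangled state and any set of bases, measured by Bob, that have no common invariant subspace. In their scheme Bob performs only the measurements that are being certified. The main question they left open was whether it can be made fully DI.

General DI schemes have been found since. Chen, Man\v{c}inska and Vol\v{c}i\v{c} self-tested all real projective measurements \cite{CMV}, and Vol\v{c}i\v{c} reduced the number of settings needed for a single one \cite{Vol}. Complex measurements were certified in networks \cite{SOA}, and projective instruments by means of Kochen--Specker sets \cite{SXC}. Most recently, Han and Bu self-tested any finite set of projective measurements in a standard Bell experiment \cite{HB}. All these schemes rely on auxiliary measurements or parties. In Ref.~\cite{HB}, for example, the settings of the certified device are extended to a tomographically complete set. They therefore do not apply to a device that offers only, say, two given bases.

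Without auxiliary settings much less is known. Complete statements exist for particular sets, such as the optimal CGLMP measurements \cite{SSKA} or three mutually unbiased bases (MUBs) of a qutrit \cite{Kan}. The Bell inequality of Tavakoli \textit{et al.} for a pair of MUBs \cite{Tav} certifies only certain algebraic relations, which also have solutions that are not direct sums of MUBs \cite{Tav,FKN}. Its extension to arbitrary pairs of bases \cite{PAK} likewise certifies relations, and it certifies the state under a condition on the overlaps. The generalized Pauli pair has been self-tested in every dimension with further settings on the same side, and with two settings for $d=3$ \cite{Per}.

Here we show that every set of measurements covered by Ref.~\cite{SSA} can be certified in a fully DI way, with the same state and the same settings for Bob. In fact, only one of his measurements has to be a basis. For MUBs we give a single Bell inequality that does this. We then show that one auxiliary setting suffices for arbitrary projective measurements and is sometimes necessary, and we prove robustness.

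\textit{Preliminaries.---}We begin by fixing the scenario and the notation.

\textit{Bell scenario.} Alice and Bob share a state with purification $\ket{\psi}_{ABE}$. They perform unknown POVMs $\{M'_{a|x}\}$ and $\{N'_{b|y}\}$ on Hilbert spaces of arbitrary dimension and observe $p(a,b|x,y)=\bra{\psi}M'_{a|x}\otimes N'_{b|y}\ket{\psi}$. We compare this \textit{realization} with a \textit{reference} that consists of
\begin{equation}
\ket{\phi_d^+}=\frac{1}{\sqrt d}\sum_{a=1}^d\ket{aa},\qquad d\geq2,
\end{equation}
and projective measurements on $\C^d$. Bob has $N$ settings. We list all his reference projectors as $Q_1,\dots,Q_n$, and the corresponding unknown operators as $Q_1',\dots,Q_n'$. We say that Alice \textit{measures} $\{F_k\}$ if her reference operators are the transposes $F_k^T$. The reference probabilities are then $\tau(F_kQ_j)$, where $\tau=\Tr/d$.

\textit{Incompatible measurements.} Following Ref.~\cite{SSA}, Bob's measurements are \textit{genuinely incompatible} (GI) if the only subspaces invariant under all $Q_j$ are $\{0\}$ and $\C^d$. A measurement is \textit{nondegenerate} if it consists of $d$ rank-one projectors. The observables certified in Ref.~\cite{SSA} have $d$ distinct eigenvalues, so they are all nondegenerate.

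\textit{Self-testing.} No Bell experiment distinguishes a reference from its complex conjugate, so we use the usual definition that allows for both \cite{MM,CMV2}. Correlations \textit{self-test} the reference if, for each of their realizations, there are isometries $V_A:\mathcal H_A\to\C^d\otimes\C^2\otimes\mathcal H_{A''}$ and $V_B:\mathcal H_B\to\C^d\otimes\C^2\otimes\mathcal H_{B''}$, and vectors $\ket{\xi_0},\ket{\xi_1}$ on $A''B''E$, such that
\begin{multline}\label{ST}
(V_A\otimes V_B)(M'\otimes Q')\ket{\psi}
=(M\otimes Q)\ket{\phi_d^+}\ket{00}\ket{\xi_0}\\
+(M^*\otimes Q^*)\ket{\phi_d^+}\ket{11}\ket{\xi_1}.
\end{multline}
Here $M'$ and $Q'$ run over the identity and all measurement operators of Alice and Bob, respectively, and $M$ and $Q$ are their reference counterparts.

\textit{Results.---}Assume that Bob's measurements are GI and that the first one is nondegenerate. From now on $a,b,c$ label its basis vectors, so that $Q_a=P_a:=\ket{a}\bra{a}$ for $a=1,\dots,d$. We write $u_a=\langle a|u\rangle$.

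A \textit{pencil} is a combination $L=\sum_jt_jQ_j$ with specified real coefficients, and $L'=\sum_jt_jQ_j'$ is the same combination of the unknown operators. An \textit{anchor} is a unit vector $u$ that spans the kernel of a chosen pencil $K_u\geq0$. We put $E_u=\ket{u}\bra{u}$. Every $\ket a$ is an anchor, with the pencil $\sum_{b\neq a}P_b$. We need two more (see Appendix~\ref{AppC} for the proof).

\begin{lem}\label{anchors}
For a suitable choice of phases of the vectors $\ket a$ there are anchors $v,w$ such that, for all $a\neq b$:

(i) $v_a>0$ and $w_a\neq0$;

(ii) $\Im(\rho_{ab})\Im(\rho_{ab}w_a^*w_b)\geq0$, where $\rho_{ab}$ is the first nonzero term of the sequence $\bra aK_v^\ell\ket b$, $\ell=1,2,\dots$;

(iii) if $\bra aQ_j\ket b\notin\mathbb R$ for some $j$, then $w_aw_b^*\notin\mathbb R$.
\end{lem}

Changing these phases alters the reference and its conjugate only by local unitaries. Let $\mathcal U=\{\ket1,\dots,\ket d,v,w\}$. We call the following pairs of pencils $(L,D)$ \textit{lines}:
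\begin{align}
&(K_u,Q_j), && u\in\mathcal U,\ \ j=1,\dots,n,\label{L1}\\
&(L,P_a\pm P_b), && L\in\{Q_1,\dots,Q_n,K_v\},\ \ a\neq b.\label{L2}
\end{align}
Let $T$ consist of the pencils $L+sD$ for all lines and $s=0,\dots,d$, together with all $Q_j\pm Q_k$. Alice has three kinds of settings.

(M0) She measures a copy of one of Bob's measurements.

(M1) For $L\in T$, she measures the eigenprojectors of $L$.

(M2) For $u\in\mathcal U$ and $L\in T$, she measures $E_u$ together with the eigenprojectors of the compression of $L$ to $u^\perp$.

This gives $O(nd^4+n^2d)$ settings, each with at most $d$ nontrivial outcomes. We can now state the main result.

\begin{thm}\label{main}
Let Bob's reference consist of $N$ projective measurements on $\C^d$, at least one of them nondegenerate, and let him have no other settings. If they are GI, then the correlations obtained with (M0)--(M2) self-test $\ket{\phi_d^+}$ and all measurements of both parties. If they are not GI, no choice of Alice's measurements gives a self-test.
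\end{thm}

\begin{proof}
We sketch the first claim here and prove it in full in Appendices~\ref{AppA}--\ref{AppC}. The settings (M0) make the state a trace on Bob's algebra. The settings (M1) then force $L'$ to have the spectrum of $L$. In particular, $K_u'$ has a kernel projector $E_u'$ of trace $1/d$.

In (M2) the first outcome must act as $E'_u$. The other outcomes bound from below the Hilbert--Schmidt norm of the compression of $L'$. Since the $Q_j'$ are projectors, all these bounds turn out to be tight, and so the compression also has the correct spectrum. The two spectra together give
\begin{equation}\label{key}
E_u'f(L')E_u'=\bra uf(L)\ket u\,E_u'
\end{equation}
for every function $f$. The anchor $v$ now splits Bob's space as $\C^d$ times a multiplicity space. The matrix elements of the $Q_j'$ are the correct ones, except that each may have its own operator in place of the imaginary unit. Comparing $E_w'$ with $E_v'$ shows that all these operators coincide. The two eigenspaces of this common operator give the two terms in Eq.~\eqref{ST}.

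For the second claim, let $R\neq0,\I$ be a projector commuting with all $Q_j$. The vector
\[
(\I\otimes R)\ket{\phi_d^+}\ket0_E+(\I\otimes(\I-R))\ket{\phi_d^+}\ket1_E
\]
reproduces the reference correlations, whatever Alice measures. Set $M'=Q'=\I$ in Eq.~\eqref{ST} and project $E$ onto $\ket0$. The left side is nonzero and has Schmidt rank below $d$. The right side is zero or has Schmidt rank at least $d$, a contradiction.
\end{proof}

For $N=2$, Theorem~\ref{main} says that every pair of bases with no common invariant subspace can be self-tested on a device with just two settings.

The settings (M2) are there because the spectra of pencils do not determine the measurements. On $\C^3$, take the standard basis and the eigenbases of $\sigma_x$ and $\sigma_y$ acting on levels $\{1,2\}$ and on levels $\{2,3\}$. All pencils are tridiagonal. Conjugating only the last measurement therefore changes no spectrum, although the new set is equivalent neither to the original one nor to its conjugate. The same ambiguity occurs when a matrix is reconstructed from its principal minors \cite{Loewy}.

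For MUBs the spectra do suffice, and one inequality can test them. Let $T_0$ be the set of nonzero $t\in\{-3,\dots,3\}^n$ with at most four nonzero entries. By symmetry, $\sum_{t\in T_0}t_jt_k=\kappa\delta_{jk}$ for some $\kappa>0$. Let $\lambda_k(t)$ be the distinct eigenvalues of $L_t=\sum_jt_jQ_j$. Giving Alice one setting for each $t$, we define
\begin{equation}\label{Bell}
\mathcal B=\sum_{t\in T_0}\sum_k\left\langle M'_{k|t}\otimes\left[2\lambda_k(t)L_t'-\lambda_k(t)^2\I\right]\right\rangle .
\end{equation}
This expression is linear in the observed probabilities. The idea of letting Alice diagonalize combinations of Bob's projectors comes from Refs.~\cite{Tav,PAK}, which use combinations of two.

\begin{thm}\label{mub}
Let Bob's reference consist of $N\geq2$ bases of $\C^d$ such that no vector of the first is orthogonal to a vector of another. This includes every set of MUBs. The maximal quantum value of $\mathcal B$ is $\kappa N$. It self-tests $\ket{\phi_d^+}$, Bob's bases, and the reference in which Alice measures the eigenprojectors of $L_t$.
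\end{thm}

The proof is in Appendix~\ref{AppC}. Since the value $\kappa N$ requires entanglement, it exceeds the classical bound. Unlike the inequality of Ref.~\cite{Tav}, this one distinguishes inequivalent pairs of MUBs, up to conjugation.

\textit{Arbitrary projective measurements.---}We now allow measurements that are all degenerate, or that are not GI. For a reference state $\ket\chi$ other than $\ket{\phi_d^+}$, the two terms of Eq.~\eqref{ST} contain $\ket\chi$ and $\ket{\chi^*}$, respectively.

\begin{thm}\label{aux}
(i) Any finite set of projective measurements on $\C^d$ containing a projector other than $0$ and $\I$ can be self-tested, together with $\ket{\phi_d^+}$, after adding one setting to Bob's device.

(ii) There is a GI set on $\C^4$ that cannot be self-tested without an additional setting for Bob, for any reference state of Schmidt rank four and any measurements of Alice.
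\end{thm}

\begin{proof}
(i) Let $Q$ be such a projector, and let $\ket1$ be a unit vector that is not an eigenvector of $Q$. Complete it to a basis with $\bra bQ\ket1\neq0$ for all $b$, and add this basis to Bob's settings. A common invariant subspace is spanned by basis vectors. If it contains one of them, it contains $\ket1$ and hence all of them. Thus Theorem~\ref{main} applies.

(ii) Let Bob measure five anticommuting observables $\Gamma_1,\dots,\Gamma_5$ with $\Gamma_j^2=\I$ and $\Gamma_1\cdots\Gamma_5=\I$. They generate all $4\times4$ matrices. We use the familiar fact that the $-\Gamma_j$ form an inequivalent representation of the same relations of anticommutation. Put
\[
\Lambda(X)=\tfrac14\Big[\Tr(X)\I-\sum_j\Tr(X\Gamma_j)\Gamma_j\Big].
\]
For a real unit vector $r$, the operator $\sum_jr_j\Gamma_j$ has eigenvalues $\pm1$. Hence $\Lambda$ maps positive semidefinite matrices to positive semidefinite ones, and positive definite matrices to positive definite ones. It also preserves the trace and obeys $\Tr[\Lambda(X)(-\Gamma_j)]=\Tr[X\Gamma_j]$.

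Let $\sigma_{o|x}$ be Bob's unnormalized reference states conditioned on Alice's outcomes $o$. The operators $\Lambda(\sigma_{o|x})$ sum over $o$ to a full-rank state that does not depend on $x$. Alice can therefore prepare them by measuring a purification of this state \cite{HJW}. If Bob measures $\Gamma_j'=-\Gamma_j$, the reference correlations are reproduced.

Since Bob's state has full rank, Eq.~\eqref{ST} would give $V_B\Gamma_j'=\hat\Gamma_jV_B$, where $\hat\Gamma_j=\Gamma_j\otimes\ket0\bra0+\Gamma_j^*\otimes\ket1\bra1$. This is impossible, because $\hat\Gamma_1\cdots\hat\Gamma_5=\I$ and $\Gamma'_1\cdots\Gamma'_5=-\I$.
\end{proof}

\textit{Robustness.---}The self-tests tolerate noise uniformly in the dimension of the devices. The shared state may be mixed and the measurements need not be projective.

\begin{thm}\label{robust}
Fix one of the self-tests of Theorems~\ref{main}, \ref{mub} or \ref{aux}(i). For every $\varepsilon>0$ there is a $\delta>0$ with the following property. If all probabilities of a realization are within $\delta$ of the reference ones, then Eq.~\eqref{ST} holds up to an error of norm at most $\varepsilon$. For Theorem~\ref{mub} it suffices that $\mathcal B\geq\kappa N-\delta$.
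\end{thm}

The proof, given in Appendix~\ref{AppB}, uses compactness and gives no explicit dependence of $\delta$ on $\varepsilon$.

\textit{Conclusion.---}For sets that contain a nondegenerate measurement, genuine incompatibility is exactly the condition for DI certification without auxiliary settings. The trusted device of Ref.~\cite{SSA} can be replaced by an untrusted one with polynomially many settings, at the price of the unavoidable complex conjugation. For general projective measurements the worst-case number of auxiliary settings on the certified side is exactly one.

Several questions remain. Theorem~\ref{main} uses the full table of probabilities, and we do not know whether one Bell inequality always suffices. Explicit noise thresholds, and fewer settings for Alice, would be needed in experiments. Finally, it is open which GI sets of degenerate measurements need the auxiliary setting, and in particular whether sets of the Clifford type in Theorem~\ref{aux}(ii) are the only ones.

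\onecolumngrid
\appendix

\section{Tracial form of the correlations}\label{AppA}

We use only that Alice's operators commute with Bob's, and we omit tensor products between the parties. The first lemma is the standard passage from perfect correlations to a trace \cite{PSSTW}.

\begin{lem}\label{trace}
Suppose that for each $j$ Alice has a measurement operator $A_j$ with
\begin{equation}\label{mirror}
A_jQ_j'\ket\psi=A_j\ket\psi=Q_j'\ket\psi .
\end{equation}
Let $\M$ be the von Neumann algebra generated by the $Q_j'$ on the smallest closed invariant subspace containing $\ket\psi$. Then $\tau'(X)=\bra\psi X\ket\psi$ is a faithful normal trace on $\M$, and the $Q_j'$ are projectors in $\M$. For each POVM $\{M_k'\}$ of Alice there is a POVM $\{F_k'\}$ in $\M$ such that $\langle M_k'X\rangle=\tau'(F_k'X)$ for all $X\in\M$. If $F_k'$ is a projector, then $M_k'\ket\psi=F_k'\ket\psi$.
\end{lem}

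\begin{proof}
For a product $X$ of Bob's operators, $\langle XQ_j'\rangle=\langle XA_j\rangle=\langle A_jX\rangle=\langle Q_j'X\rangle$. Thus $\tau'$ is a trace, and it is faithful because $\ket\psi$ is cyclic. Next, $Q_j'^2\ket\psi=Q_j'A_j\ket\psi=Q_j'\ket\psi$, so $Q_j'^2=Q_j'$ in $\M$. The positive functionals $X\mapsto\langle M_k'X\rangle$ sum to $\tau'$, and we take the $F_k'$ to be their densities with respect to $\tau'$. If $F_k'$ is a projector, then $\|(M_k'-F_k')\ket\psi\|^2=\langle M_k'^2\rangle-\tau'(F_k')\leq0$.
\end{proof}

We say that a self-adjoint $X'\in\M$ has the same \textit{spectral data} as a matrix $X$ if they have the same spectrum and their spectral projectors have equal traces under $\tau'$ and $\tau$. For operators compressed by a projector, spectral data refer to the range of that projector.

\begin{lem}\label{variance}
Let $X=\sum_k\lambda_kF_k$ with distinct real $\lambda_k$ and nonzero, mutually orthogonal projectors $F_k$. Let $G'\in\M$ be a projector, let $X'=G'X'G'$ be self-adjoint, and let $F_k'\geq0$ sum to $G'$. Suppose that $\tau'(F_k')=\tau(F_k)$ and $\tau'(F_k'X')=\tau(F_kX)$. Then $\tau'(X'^2)\geq\tau(X^2)$. In the case of equality, the $F_k'$ are the spectral projectors of $X'$ on the range of $G'$, and $X'$ has the spectral data of $X$.
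\end{lem}

\begin{proof}
Expanding gives
\[
0\leq\sum_k\tau'\big[(X'-\lambda_k)F_k'(X'-\lambda_k)\big]=\tau'(X'^2)-\tau(X^2).
\]
Equality implies $X'F_k'=\lambda_kF_k'$. The $F_k'$ then have orthogonal ranges and sum to $G'$, which proves the claim.
\end{proof}

\section{Extraction and robustness}\label{AppB}

In both Theorems~\ref{main} and \ref{mub} the reference has three properties. Alice's operators include all $Q_j^T$. Each projector $F$ that she measures is a polynomial in the $Q_j$ with real coefficients. One of these projectors is $E_v$, where all $v_a>0$.

Call a realization \textit{standard} if the following hold. First, Eq.~\eqref{mirror} is satisfied. Second, each $F'$ of Lemma~\ref{trace} is the same polynomial in the $Q_j'$ as $F$ is in the $Q_j$. Third, $\M=M_d(\C)\otimes\mathcal N$ for some algebra $\mathcal N$, with $\tau'=\tau\otimes\tr$ and
\begin{equation}\label{std}
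Q_j'=Q_j\otimes Z_0+Q_j^*\otimes Z_1
\end{equation}
for two complementary projectors $Z_0,Z_1\in\mathcal N$. Appendix~\ref{AppC} shows that the hypotheses of the two theorems force a realization to be standard. We now derive Eq.~\eqref{ST} from this, using the operator-algebraic approach of Refs.~\cite{MPS,PSZZ}. Let $\mathcal C_A$ and $\mathcal C_B$ be the universal $C^*$-algebras generated by the POVMs of the two parties. Every realization defines a state on $\mathcal C=\mathcal C_A\otimes_{\max}\mathcal C_B$, and every state on $\mathcal C$ comes from a realization by commuting operators.

\begin{lem}\label{extract}
One can choose $V_A,V_B,\xi_0,\xi_1$ for all realizations so that the sum of the squared errors in Eq.~\eqref{ST} is the expectation value of a fixed $\Delta\in\mathcal C$. This expectation value vanishes for every standard realization.
\end{lem}

\begin{proof}
Let $S=\{0\}$ if all $Q_j$ are real, and $S=\{0,1\}$ otherwise. Put $Q_j^{(0)}=Q_j$ and $Q_j^{(1)}=Q_j^*$. A unitary that intertwines these two families commutes with all $P_a$ and with $E_v$, so it is a scalar. Hence the families are inequivalent if $S=\{0,1\}$. Being irreducible, they jointly generate $\bigoplus_{s\in S}M_d(\C)$. We can therefore choose $g_{s,a}\in\mathcal C_B$ whose value on the family $Q^{(s')}$ is $\delta_{ss'}\ket1\bra a$. Define
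\[
Y_0=\sum_{s,a}\ket a\ket s\otimes g_{s,a},\qquad
Y=Y_0\,[\max(1,Y_0^\dagger Y_0)]^{-1/2},\qquad
V_B=Y\oplus\big[\ket1\ket0\otimes(\I-Y^\dagger Y)^{1/2}\big].
\]
Then $V_B$ is an isometry from $\mathcal H_B$ to $\C^d\otimes\C^2\otimes(\mathcal H_B\oplus\mathcal H_B)$, and its entries are fixed elements of $\mathcal C_B$. On the family $Q^{(s)}$ it maps $\ket\eta$ to $\ket\eta\ket s\ket1$. Construct $V_A$ in the same way from the $A_j$, and put $\ket{\xi_s}=\bra{\phi_d^+}\bra{ss}(V_A\otimes V_B)\ket\psi$. The total squared error is now the expectation value of a fixed $\Delta\in\mathcal C$. It is zero for the reference and for its conjugate.

In a standard realization each $F'$ equals $F\otimes Z_0+F^*\otimes Z_1$ and is a projector. By Lemma~\ref{trace}, any operators $M_1',\dots,M_k'$ of Alice and any product $X$ of Bob's operators satisfy $\langle M_1'\cdots M_k'X\rangle=\tau'(XF_k'\cdots F_1')$. So the state on $\mathcal C$ is the mixture, with weights $\tr Z_0$ and $\tr Z_1$, of the states of the reference and of its conjugate. Hence $\langle\Delta\rangle=0$.
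\end{proof}

\begin{proof}[Proof of Theorem~\ref{robust}]
Otherwise there are realizations with $\delta\to0$ and $\langle\Delta\rangle\geq\varepsilon^2$. Their states on $\mathcal C$ have a weak-$*$ cluster point. It has the exact correlations, or the exact value $\mathcal B=\kappa N$, and it still has $\langle\Delta\rangle\geq\varepsilon^2$. By Appendix~\ref{AppC} the corresponding realization by commuting operators is standard. This contradicts Lemma~\ref{extract}.
\end{proof}

\section{Self-testing}\label{AppC}

\subsection*{Proof of Lemma 1}

For a positive definite pencil $K$ put $x_{ab}=\bra aK^{-1}\ket b$. These are real-analytic functions of the coefficients $t$ on a convex open set. They satisfy
\begin{equation}\label{der}
\frac{\partial x_{ab}}{\partial t_c}=-x_{ac}x_{cb},\qquad
x_{ab}(\I+sQ_j)=\delta_{ab}-s\bra aQ_j\ket b+O(s^2).
\end{equation}
A product of nonzero analytic functions is nonzero. By the first formula, $x_{ab}\not\equiv0$ is therefore an equivalence relation on the indices. By the second, each class spans a common invariant subspace. Since the measurements are GI, there is only one class.

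The pencil $K-P_1/x_{11}$ equals $K^{1/2}(\I-\ket\eta\bra\eta)K^{1/2}$, where $\ket\eta=K^{-1/2}\ket1/\sqrt{x_{11}}$ is a unit vector. So the normalized vector $u(K)\propto K^{-1}\ket1$ is an anchor. Choose $K_0$ with all $x_{a1}(K_0)\neq0$, put $v=u(K_0)$, and fix the phases so that all $v_a>0$. The numbers $\rho_{ab}$ exist because $E_v$ is a polynomial in $K_v$ and has no zero entry. By continuity, $w=u(K)$ satisfies (i) and (ii) for all $K$ near $K_0$.

For (iii), note that $w_aw_b^*$ is a positive multiple of $x_{a1}x_{1b}$. Suppose that this product is real for all $K$. Its derivative in $t_a$ is $-x_{aa}x_{a1}x_{1b}-|x_{a1}|^2x_{ab}$, so $x_{ab}$ is then always real. By Eq.~\eqref{der}, all $\bra aQ_j\ket b$ are real. Thus, for each pair $(a,b)$ occurring in (iii), $\Im(x_{a1}x_{1b})$ is a nonzero analytic function. We choose $K$ near $K_0$ outside the zero sets of these functions. \qed

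\subsection*{Two auxiliary lemmas}

The next lemma is an operator version of the classical fact that a matrix and its compression to a hyperplane determine a spectral measure.

\begin{lem}\label{overlap}
Let $u\in\C^d$ be a unit vector and $E'\in\M$ a projector with $\tau'(E')=1/d$. Put $G=\I-E_u$ and $G'=\I-E'$. Suppose that $L'$ has the spectral data of $L$ and that $G'L'G'$ has those of $GLG$. Then $E'f(L')E'=\bra uf(L)\ket uE'$ for every $f$.
\end{lem}

\begin{proof}
Take a real $\lambda$ outside both spectra and put $X=L'-\lambda$. Let $C=(G'XG')^{-1}G'XE'$, with the inverse taken on the range of $G'$. Then
\[
(\I-C)^\dagger X(\I-C)=\Sigma+G'XG',
\]
where the Schur complement $\Sigma$ is the inverse of $E'X^{-1}E'$ on the range of $E'$.

Let $\nu$ denote the trace of the negative spectral projector. Since $C^2=0$, the operator $(\I-rC)^\dagger X(\I-rC)$ is invertible for all $r\in[0,1]$. Its negative spectral projector is norm continuous in $r$ and so has constant trace. Hence $\nu(\Sigma)=\nu(X)-\nu(G'XG')$. The same formula holds for the reference, with the same right-hand side. Therefore $\nu(\Sigma)$ is $0$ if $m(\lambda)=\bra u(L-\lambda)^{-1}\ket u$ is positive, and $1/d$ if $m(\lambda)$ is negative. By faithfulness, $E'X^{-1}E'$ is definite on the range of $E'$, with the sign of $m(\lambda)$.

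For a unit vector $\eta$ in that range, the function $m_\eta(\lambda)=\bra\eta(L'-\lambda)^{-1}\ket\eta$ thus has the sign of $m(\lambda)$ outside a finite set. Both functions have the form $\sum_kc_k/(\lambda_k-\lambda)$ with a probability vector $(c_k)$. The zeros and poles of such a function are real and simple. As $\lambda$ increases, its sign changes from $+$ to $-$ exactly at the poles, and from $-$ to $+$ exactly at the zeros. It behaves as $-1/\lambda$ at infinity, so it is determined by its sign. Hence $m_\eta=m$ for all $\eta$, and comparing residues proves the claim.
\end{proof}

Let $\mathcal N$ be a von Neumann algebra with a faithful normalized trace $\tr$. We use on it the real inner product $\langle X,Y\rangle=\Re\tr(X^\dagger Y)$. A \textit{complex structure} is an element $J$ with $J^\dagger=-J$ and $J^2=-\I$. It is a unit vector orthogonal to $\I$. Splitting $R\in\mathcal N$ into its Hermitian and anti-Hermitian parts shows that, for $\rho\in\C$,
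\begin{equation}\label{cs}
RR^\dagger=|\rho|^2\I,\quad R+R^\dagger=2\Re(\rho)\I
\qquad\Longrightarrow\qquad R=\Re(\rho)\I+\Im(\rho)J,
\end{equation}
where $J$ is a complex structure, and the last term is absent if $\rho$ is real.

\begin{lem}\label{cocycle}
Let $W_{ab}\in\mathcal N$ be unitaries with $W_{ab}W_{bc}=W_{ac}$ and $\langle\I,W_{ab}\rangle=\cos\theta_{ab}$, where $\theta_{ab}=\theta_a-\theta_b$ for some real $\theta_a$. Let $J$ be a complex structure. If $W_{ab}=\cos\theta_{ab}\I+\sin\theta_{ab}J$ holds for one pair $(a_0,b_0)$ with $\sin\theta_{a_0b_0}\neq0$, then it holds for all pairs.
\end{lem}

\begin{proof}
We have $\langle W_{cb_0},W_{ab_0}\rangle=\Re\tr W_{ac}=\cos\theta_{ac}$. So $e^{i\theta_{ab_0}}\mapsto W_{ab_0}$ extends to a real-linear isometry on $\C$. It agrees with the $*$-homomorphism $x+iy\mapsto x\I+yJ$ at $1$ and at $e^{i\theta_{a_0b_0}}$, hence everywhere. Now use $W_{ab}=W_{ab_0}W_{bb_0}^\dagger$.
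\end{proof}

\subsection*{Proof of Theorem 1}

By Lemma~\ref{extract} it is enough to show that every realization of the correlations is standard.

\medskip\noindent\textit{Step 1: the trace.} Let $A_j$ be Alice's operator that corresponds to $Q_j$ in (M0). The correlations give $\langle A_j(\I-Q_j')\rangle=\langle(\I-A_j)Q_j'\rangle=0$. Both operators are positive, so Eq.~\eqref{mirror} holds and Lemma~\ref{trace} applies. The element of $\M$ associated with $A_j$ is $Q_j'$. For every projector $F$ measured by Alice and every pencil $L$ we have
\begin{equation}\label{data}
\tau'(F')=\tau(F),\qquad\tau'(F'L')=\tau(FL).
\end{equation}
In particular $\tau'(Q_j'Q_k')=\tau(Q_jQ_k)$, and so $\tau'(L'^2)=\tau(L^2)$ for all pencils.

\medskip\noindent\textit{Step 2: spectra.} Apply Lemma~\ref{variance} to (M1) with $G'=\I$. It shows that $L'$ has the spectral data of $L$ for all $L\in T$. Since $K_u\in T$, we have $K_u'\geq0$, and the kernel projector $E_u'$ has trace $1/d$. For $u=\ket a$ this projector is $P_a'=Q_a'$.

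For a line $(L,D)$, let $\chi_s$ be the characteristic polynomial of $L+sD$. The operator $\chi_s(L'+sD')$ is a polynomial in $s$ of degree at most $d$ that vanishes at $s=0,\dots,d$. Hence
\begin{equation}\label{CH}
\chi_s(L'+sD')=0\qquad\text{for all real }s.
\end{equation}
For the lines \eqref{L1}, first-order perturbation theory now gives
\[
K_u'+sQ_j'\geq\lambda_{\min}(K_u+sQ_j)\I=\big[s\bra uQ_j\ket u+O(s^2)\big]\I .
\]
Compress this with $E_u'$ and let $s\to0$ from both sides to obtain
\begin{equation}\label{first}
E_u'Q_j'E_u'=\bra uQ_j\ket uE_u'\qquad(u\in\mathcal U).
\end{equation}

\medskip\noindent\textit{Step 3: spectra of compressions.} Fix $u\in\mathcal U$, and put $G=\I-E_u$ and $G'=\I-E_u'$. In a setting (M2), let $F_0'$ correspond to the outcome $E_u$. By Eq.~\eqref{data}, $\tau'(F_0'K_u')=0$, so $F_0'\leq E_u'$. Both have trace $1/d$, so $F_0'=E_u'$. The remaining $F_k'$ therefore sum to $G'$, and they satisfy the hypotheses of Lemma~\ref{variance} for $X=GLG$ and $X'=G'L'G'$. Thus the quadratic form
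\[
q(L)=\tau'\big[(G'L'G')^2\big]-\tau\big[(GLG)^2\big]
\]
in the coefficients of $L$ is nonnegative on $T$. Since $Q_j'$ is a projector,
\[
\tau'\big[(G'Q_j'G')^2\big]=\tau'(Q_j')-2\tau'(E_u'Q_j')+\tau'\big[(E_u'Q_j'E_u')^2\big],
\]
and Eq.~\eqref{first} yields $q(Q_j)=0$. Consequently $q(Q_j+Q_k)=-q(Q_j-Q_k)$. Both numbers are nonnegative, so they vanish, and $q\equiv0$.

By the equality case of Lemma~\ref{variance}, $G'L'G'$ has the spectral data of $GLG$ for all $L\in T$. We have also shown that every $F'$ in (M1) and (M2) is a spectral projector, given by the same real polynomial as $F$. Lemma~\ref{overlap} now gives Eq.~\eqref{key} for all $u\in\mathcal U$ and $L\in T$. Along any line we obtain
\begin{equation}\label{mom}
E_u'(L'+sD')^mE_u'=\bra u(L+sD)^m\ket uE_u'\qquad\text{for all real $s$ and all $m$}.
\end{equation}
For $m\leq d$ this follows by interpolation from $s=0,\dots,d$, and for larger $m$ by reducing the power modulo $\chi_s$ with Eq.~\eqref{CH}.

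\medskip\noindent\textit{Step 4: matrix elements.} Fix $a\neq b$. Either take $L=Q_j$ and $\ell=1$, or take $L=K_v$ and let $\ell$ be the exponent that defines $\rho_{ab}$. In both cases $\bra aL^k\ket b=0$ for $k<\ell$. Put $\rho=\bra aL^\ell\ket b$ and $\rho'=P_a'L'^\ell P_b'$.

Use Eq.~\eqref{mom} with $u=\ket a$ and $m=2k+1$ on the two lines $(L,P_a\pm P_b)$. Subtracting the coefficients of $s$ gives
\[
\sum_{p+r=2k}P_a'L'^pP_b'L'^rP_a'=\sum_{p+r=2k}\bra aL^p\ket b\bra bL^r\ket a\,P_a' .
\]
We argue by induction on $k\leq\ell$, starting from $P_a'P_b'=0$. If $P_a'L'^pP_b'=0$ for all $p<k$, only the term $p=r=k$ survives on each side. This shows that $P_a'L'^kP_b'=0$ for $k<\ell$ and that
\begin{equation}\label{norm}
\rho'\rho'^\dagger=|\rho|^2P_a'.
\end{equation}

Next take $m=\ell+2$ and subtract the coefficients of $s^2$ on the same two lines. The difference of the operators between the two factors $E'_u$ is
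\[
2\sum_{p+k+r=\ell}L'^p\big(P_a'L'^kP_b'+P_b'L'^kP_a'\big)L'^r=2(\rho'+\rho'^\dagger),
\]
and likewise for the reference. Hence
\begin{equation}\label{real}
E_u'(\rho'+\rho'^\dagger)E_u'=2\Re(u_a^*\rho\,u_b)E_u'\qquad(u=v,w).
\end{equation}

\medskip\noindent\textit{Step 5: the tensor product structure.} Let $u\in\{v,w\}$. Equation~\eqref{key} with the anchor $\ket a$ and $L=K_u$ gives $P_a'E_u'P_a'=|u_a|^2P_a'$. Equation~\eqref{first} gives $E_u'P_b'E_u'=|u_b|^2E_u'$. It follows that the elements $e_{ab}=P_a'E_u'P_b'/|u_au_b|$ are matrix units:
\[
e_{aa}=P_a',\qquad e_{ab}^\dagger=e_{ba},\qquad e_{ab}e_{bc}=e_{ac}.
\]
We use those of $v$ to identify $\M=M_d(\C)\otimes\mathcal N$, with $\tau'=\tau\otimes\tr$, $P_a'=P_a\otimes\I$ and $E_v'=E_v\otimes\I$. Those of $w$ then give
\begin{equation}\label{W}
E_w'=\sum_{a,b}|w_aw_b|\,\ket a\bra b\otimes W_{ab}
\end{equation}
with unitaries $W_{ab}$ obeying $W_{ab}W_{bc}=W_{ac}$. Write $w_a=|w_a|e^{i\theta_a}$ and $\theta_{ab}=\theta_a-\theta_b$.

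For each $\rho$ of Step 4, write $\rho'=\ket a\bra b\otimes R$. Equation~\eqref{norm}, Eq.~\eqref{real} for $v$, and the trace of Eq.~\eqref{real} for $w$ become
\begin{equation}\label{R}
RR^\dagger=|\rho|^2\I,\qquad R+R^\dagger=2\Re(\rho)\I,\qquad\langle W_{ab},R\rangle=\Re(e^{-i\theta_{ab}}\rho).
\end{equation}

\medskip\noindent\textit{Step 6: comparing the two anchors.} Take $\rho=\rho_{ab}=|\rho|e^{i\alpha}$, which is nonzero. By Eq.~\eqref{R}, the unit vectors $\I$ and $W_{ab}$ have components $\cos\alpha$ and $\cos(\alpha-\theta_{ab})$ along the unit vector $R/|\rho|$. Applying the Cauchy--Schwarz inequality to their orthogonal parts, we get
\begin{equation}\label{CS}
\langle\I,W_{ab}\rangle\leq\cos\alpha\cos(\alpha-\theta_{ab})+|\sin\alpha\sin(\alpha-\theta_{ab})|=\cos\theta_{ab}.
\end{equation}
The last equality holds because $\sin\alpha\sin(\alpha-\theta_{ab})\geq0$ by Lemma~\ref{anchors}(ii). On the other hand, Eq.~\eqref{key} with the anchor $v$ and $L=K_w$ gives $\tau'(E_v'E_w')=\tau(E_vE_w)$, that is,
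\[
\sum_{a,b}v_av_b|w_aw_b|\big[\langle\I,W_{ab}\rangle-\cos\theta_{ab}\big]=0 .
\]
All weights are positive, the diagonal terms vanish, and no other term is positive by Eq.~\eqref{CS}. Hence $\langle\I,W_{ab}\rangle=\cos\theta_{ab}$ for all $a,b$.

\medskip\noindent\textit{Step 7: a single complex structure.} The diagonal blocks of $Q_j'$ are $\bra aQ_j\ket a\I$ by Eq.~\eqref{first}. For $a\neq b$ take $\rho=\bra aQ_j\ket b$. By Eqs.~\eqref{R} and \eqref{cs}, the corresponding block of $Q_j'$ is $R=\rho\I$ if $\rho$ is real. If all entries are real, Eq.~\eqref{std} follows with $Z_0=\I$.

If $\rho$ is not real, then $R=\Re(\rho)\I+\Im(\rho)J_{jab}$ for a complex structure $J_{jab}$. The last equation in \eqref{R} and Step 6 give $\langle W_{ab},J_{jab}\rangle=\sin\theta_{ab}$. Since $W_{ab}$ is a unit vector,
\[
W_{ab}=\cos\theta_{ab}\I+\sin\theta_{ab}J_{jab},
\]
and $\sin\theta_{ab}\neq0$ by Lemma~\ref{anchors}(iii). Applying Lemma~\ref{cocycle} to one such entry shows that all the $J_{jab}$ are equal to one complex structure $J$. Writing $J=i(Z_0-Z_1)$ with complementary projectors gives Eq.~\eqref{std}. The realization is therefore standard. \qed

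\subsection*{Proof of Theorem 2}

\noindent\textit{Step 1: the quantum bound.} We have $\sum_{t\in T_0}L_t'^2=\kappa\sum_jQ_j'^2$ and $\sum_jQ_j'=N\I$. Hence
\[
\kappa N-\mathcal B=\kappa\sum_j\langle Q_j'-Q_j'^2\rangle+\sum_{t,k}\big\langle M'_{k|t}(L_t'-\lambda_k(t))^2\big\rangle\geq0 .
\]
The reference attains equality. In any realization that does so, $M'_{k|t}(L_t'-\lambda_k(t))\ket\psi=0$. For $L_t=Q_j$ this is Eq.~\eqref{mirror}, with $A_j$ the operator of the outcome $\lambda=1$, so Lemma~\ref{trace} applies. For general $t$ it gives $L_t'F'_{k|t}=\lambda_k(t)F'_{k|t}$. Thus the $F'_{k|t}$ are the spectral projectors of $L_t'$, and the spectrum of $L_t'$ is contained in that of $L_t$.

\medskip\noindent\textit{Step 2: moments.} Write $Q_j=\ket{u_j}\bra{u_j}$. Fix four indices, let $H$ be the Gram matrix of the corresponding vectors, and let $t$ be supported on these indices. The nonzero roots of $\pi_t(\lambda)=\lambda\det(\lambda-\operatorname{diag}(t)H)$ are the nonzero eigenvalues of $L_t$. So $\pi_t(L_t')=0$ on the grid $\{-3,\dots,3\}^4$. This operator polynomial has degree at most five in each variable, and therefore vanishes for all real $t$. Consequently, for every pencil with at most four terms, each nonzero point of the spectrum of $L'$ is an eigenvalue of $L$.

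Now let $L$ have at most three terms, and take $\lambda>0$ so large that $K=\lambda-L$ and $K'=\lambda-L'$ are positive definite. Let $\mu$ lie in the spectrum of $Q_j'K'^{-1}Q_j'$ on the range of $Q_j'$. Then $\mu>0$ and $K'-Q_j'/\mu$ is not invertible. By the previous paragraph $K-Q_j/\mu$ is singular, which means that $\mu=\bra{u_j}K^{-1}\ket{u_j}$. So $Q_j'K'^{-1}Q_j'$ is this multiple of $Q_j'$. Expanding in $1/\lambda$ gives
\begin{equation}\label{mom2}
Q_j'L'^mQ_j'=\bra{u_j}L^m\ket{u_j}Q_j'\qquad\text{for all }m.
\end{equation}

\medskip\noindent\textit{Step 3: a single complex structure.} For a vector $w=u_j$ outside the first basis, write $E_w'=Q_j'$. Fix one such vector $v$ and choose the phases so that all $v_a>0$. Equation~\eqref{mom2} with $m=1$ provides the relations used for the matrix units in Step 5 above. So $\M=M_d(\C)\otimes\mathcal N$ with $P_a'=P_a\otimes\I$ and $E_v'=E_v\otimes\I$. Each $E_w'$ has the form \eqref{W}, with unitaries $W^w_{ab}$ and reference angles $\theta^w_{ab}$.

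Let $w,z$ be two such vectors. Apply Eq.~\eqref{mom2} with $Q_j=P_a$, $m=3$ and $L=sP_b+E_w+E_z$, where $b\neq a$. From the coefficient of $s$, subtract the corresponding coefficients for $sP_b+E_w$ and $sP_b+E_z$. The result is
\begin{equation}\label{pair}
W^w_{ab}(W^z_{ab})^\dagger+W^z_{ab}(W^w_{ab})^\dagger=2\cos(\theta^w_{ab}-\theta^z_{ab})\I .
\end{equation}
For $z=v$, Eq.~\eqref{cs} and Lemma~\ref{cocycle} give $W^w_{ab}=\cos\theta^w_{ab}\I+\sin\theta^w_{ab}J_w$ for all $a,b$. Here $J_w$ is a complex structure, and the last term is absent if $E_w$ is real.

Suppose that neither $E_w$ nor $E_z$ is real. The condition $\sin\theta^w_{ab}=0$ partitions the indices into at least two classes, and so does $\sin\theta^z_{ab}=0$. Some pair is separated by both partitions. Indeed, take $a,b$ separated by the first. If the second does not separate them, take $c$ that it separates from both; the first then separates $c$ from $a$ or from $b$. For a pair separated by both, the trace of Eq.~\eqref{pair} gives $\langle J_w,J_z\rangle=1$, so $J_w=J_z$. Hence Eq.~\eqref{std} holds and the realization is standard. The same connection of all basis vectors through $v$ shows that the reference is GI, so Lemma~\ref{extract} applies and completes the proof. \qed

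\end{document}
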